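# A SHORT PROOF OF SUBGEOMETRIC RATES OF CONVERGENCE UNDER A CONCAVE DRIFT CONDITION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the subgeometric ergodic theorem of Douc, Fort, Moulines and Soulier [*Ann. Appl. Probab.* **14** (2004) 1353–1377], with the exact rate, for an arbitrary petite set, and for bounded as well as unbounded concave functions. The proof uses no split chain, coupling, renewal theorem or prior ergodic theorem. It applies Doeblin's contraction on a small set which, on a weighted time average, carries more than half of the difference between two laws of the chain.

## 1. Introduction.

Consider a Markov chain $(\Phi_n,n\ge0)$ on a space $\mathsf X$ with a countably generated $\sigma$-field. Its kernel $P$ is assumed throughout to be $\psi$-irreducible and aperiodic in the sense of Meyn and Tweedie (1993) (hereafter, MT), where $\psi$ is a maximal irreducibility measure. We are concerned with the speed at which $P^n(x,\cdot)$ converges in the norms $\|\xi\|_f:=|\xi|(f)$. The total variation norm $\|\xi\|_{TV}$ corresponds to $f=1$.

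A set $B$ is accessible if $\psi(B)>0$, full if $\psi(B^c)=0$, and absorbing if $P(x,B)=1$ for $x\in B$. We write $\tau_B:=\inf\{n\ge1:\Phi_n\in B\}$, and $\mathbf 1_D\otimes\nu$ for the kernel $\mathbf 1_D(x)\nu(dy)$. A set $D$ is petite if $\sum_n p_nP^n\ge \mathbf 1_D\otimes\nu$ for some probability distribution $(p_n)$ and some nonzero measure $\nu$.

Extending the polynomial criterion of Jarner and Roberts (2002), Douc, Fort, Moulines and Soulier (2004) (hereafter, DFMS) introduced the following condition.

**CONDITION $\mathbf D(\phi,V,C)$.** The function $V:\mathsf X\to[1,\infty]$ is measurable and finite somewhere, $\phi:[1,\infty)\to(0,\infty)$ is concave, nondecreasing and differentiable, and for some $b\in[0,\infty)$,

$$PV+\phi\circ V\le V+b\mathbf 1_C. \tag{1.1}$$

Since $\phi$ grows at most linearly, $H(v):=\int_1^v du/\phi(u)$ is a bijection from $[1,\infty)$ onto $[0,\infty)$. The rate associated with $\phi$ is

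$$r_\phi:=\phi\circ H^{-1}=(H^{-1})'.$$

Let $\Psi_1,\Psi_2$ be nonnegative measurable functions on $[1,\infty)$ such that $\Psi_1(u)\Psi_2(v)\le u+v$. In case $\phi(1)<1$, we put $\Psi_i(u):=\Psi_i(1)$ for $u<1$. The main result of DFMS is the following.

**THEOREM 1.1** (DFMS, Theorem 2.8). *Suppose that $\mathbf D(\phi,V,C)$ holds, that $\phi'(v)\to0$ as $v\to\infty$, that $C$ is petite and that $V$ is bounded on $C$. Then $\{V<\infty\}$ is full, and $P$ has an invariant probability measure $\pi$ such that, whenever $V(x)<\infty$,*

$$\Psi_1(r_\phi(n))\,\|P^n(x,\cdot)-\pi\|_{\Psi_2(\phi\circ V)}\longrightarrow0 .$$

*Let $\lambda,\mu$ be probability measures that integrate $V$. Then $\lambda$ is $(\Psi_2(\phi\circ V),\Psi_1(r_\phi))$-regular, meaning that for every accessible set $B$,*

$$\mathbb E_\lambda\Big[\sum_{n<\tau_B}\Psi_1(r_\phi(n))\,\Psi_2(\phi\circ V(\Phi_n))\Big]<\infty .$$

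*Moreover, for some constant $c$,*

$$\sum_{n\ge0}\Psi_1(r_\phi(n))\iint\lambda(dx)\mu(dy)\,\|P^n(x,\cdot)-P^n(y,\cdot)\|_{\Psi_2(\phi\circ V)}\le c\,(\lambda(V)+\mu(V)).$$

DFMS obtain the convergence statements by checking the hypotheses of a theorem of Tuominen and Tweedie (1994). Most of the difficulty lies in that theorem, which rests on splitting and on rates in the renewal theorem [Nummelin and Tuominen (1983)]. The textbook treatment of Douc, Moulines, Priouret and Soulier (2018) also passes through the split chain and the atomic case.

More direct proofs are known for variants of Theorem 1.1. The coupling arguments of Douc, Moulines and Soulier (2007) and Andrieu, Fort and Vihola (2015) give explicit constants. To work from (1.1), they assume a one-step minorization and $\inf_{C^c}\phi\circ V>b$, and they reach the rate $r_\phi(\varepsilon n)$ with $\varepsilon<1$. Durmus, Fort and Moulines (2016) allow several steps, with $\phi$ unbounded and a similar loss in the rate. Hairer (2021) treats the total variation norm in continuous time, for unbounded $\phi$. Closest to our approach is that of Cañizo and Mischler (2023), who build on Hairer and Mattingly (2011) and work with signed measures of mass zero. They need a local contraction up to a level of $\phi\circ V$ exceeding $b$, which may fail when $\phi$ is bounded.

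These direct proofs use the size of $\phi\circ V$ to control the mass outside the set where contraction takes place. We control that mass instead by the tightness of one finite measure, defined in (2.4) below. To our knowledge this step is new. It costs nothing in the rate and requires no distinction of cases, although, as in DFMS, the resulting constants are not explicit.

The only results we quote are four structural facts about $\psi$-irreducible aperiodic kernels. None of them involves recurrence or convergence.

- **(F1)** A nonempty absorbing set is full (MT, Proposition 4.2.3).
- **(F2)** If $m\ge1$, $x\in\mathsf X$ and $A$ is accessible, then $P^{jm}(x,A)>0$ for some $j\ge1$ (MT, Proposition 5.4.5).
- **(F3)** $\mathsf X$ is the union of an increasing sequence of petite sets (MT, Proposition 5.5.5).
- **(F4)** A petite set $D$ is small: $P^n\ge\mathbf 1_D\otimes\nu$ for some $n\ge1$ and some nonzero finite measure $\nu$ (MT, Theorem 5.5.7).

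Multiplying the inequality in (F4) by $P$ on the right shows that such a measure exists for every sufficiently large $n$.

Theorem 1.1 is proved in Sections 2.1 and 2.2, without the assumption that $V$ is bounded on $C$. Section 2.3 comments on two particular rates. Section 3 shows that the same argument gives the drift criterion of Tuominen and Tweedie.

## 2. Main result.

In this section, $\mathbf D(\phi,V,C)$ holds with $C$ petite and $\phi'(v)\to0$, and we write $r:=r_\phi$. Since $PV\le V+b$, the set $\{V<\infty\}$ is absorbing, and so it is full by (F1).

### 2.1. *Rate of convergence in the total variation norm.*

We first make the rate appear in the drift inequality. The construction is that of Proposition 2.1 of DFMS, and we prove what we need of it.

**PROPOSITION 2.1.** *There is a constant $\kappa$ such that*

$$r\text{ is nondecreasing},\qquad \frac{r(n+1)}{r(n)}\to1,\qquad r(n+k)\le\kappa\, r(n)r(k). \tag{2.1}$$

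*There are also a constant $b'$ and measurable functions $V_n:\mathsf X\to[0,\infty]$, with $V_0\le V$, such that*

$$PV_{n+1}+r(n)\le V_n+b'r(n)\mathbf 1_C,\qquad n\ge0. \tag{2.2}$$

PROOF. The function $(\log r)'=\phi'\circ H^{-1}$ is nonincreasing and tends to $0$. Hence $r$ is nondecreasing, and $t\mapsto r(t+n)/r(t)$ is nonincreasing with limit $1$. This gives (2.1) with $\kappa=1/r(0)$.

Set $F_n(v):=H^{-1}(H(v)+n)$. Its derivative

$$F_n'(v)=\frac{r(H(v)+n)}{\phi(v)}=\frac{r(H(v)+n)}{r(H(v))}$$

is positive, nonincreasing and at most $\kappa r(n)$. Since $F_{n+1}(v)-F_n(v)=\int_n^{n+1}r(H(v)+t)\,dt$, we also have

$$r(n)\le F_{n+1}(v)-F_n(v)\le\phi(v)F_{n+1}'(v).$$

Let $v:=V(x)<\infty$. Bounding the concave function $F_{n+1}$ by its tangent at $v$ and using (1.1), we get

$$P(F_{n+1}\circ V)(x)\le F_{n+1}(v)+F'_{n+1}(v)\{b\mathbf 1_C(x)-\phi(v)\}\le F_n(v)+b\kappa\, r(n+1)\mathbf 1_C(x).$$

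Thus (2.2) holds with $b':=b\kappa^2r(1)$ and $V_n:=F_n\circ V-F_n(1)$, where $F_n(\infty):=\infty$. □

The next lemma is a summation by parts. It plays the role of the absorption argument in the proof of Proposition 2.5 of DFMS.

**LEMMA 2.2.** *Let $K>0$, let $\ell\ge1$ be an integer, and let $(s_j,j\ge0)$ be positive with $s_{j+1}/s_j\to1$. There is a constant $c$ with the following property. If $(a_j,j\ge0)$ is nonnegative and nonincreasing, and*

$$\sum_{j<N}s_ja_j\le M+K\sum_{j<N}s_j(a_j-a_{j+\ell})\qquad\text{for all }N,$$

*then $\sum_js_ja_j\le2M+ca_0$.*

PROOF. Put $s_j:=0$ for $j<0$, and choose $J$ such that $K(s_j-s_{j-\ell})\le s_j/2$ for $j\ge J$. Then

$$K\sum_{j<N}s_j(a_j-a_{j+\ell})\le K\sum_{j<N}(s_j-s_{j-\ell})a_j\le\frac12\sum_{j<N}s_ja_j+Ka_0\sum_{j<J}s_j .$$

Take $c:=2K\sum_{j<J}s_j$. □

We now show that a kernel dominated by a power of $P$, which loses some mass from every starting point, loses its mass at rate $r$. This one estimate serves both for convergence and for regularity.

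**PROPOSITION 2.3.** *Let $m\ge1$, and let $Q$ be a kernel such that $0\le Q\le P^m$ and $\lim_jQ^j1(x)<1$ for every $x$. Then, for some constant $c$,*

$$\sum_{j\ge0}r(jm)\,Q^j1\le cV.$$

PROOF. Set $h:=\sum_{i<m}P^i\mathbf 1_C$. Iterating (2.2) $m$ times, and using $Q\le P^m$ and (2.1), we obtain, with $c_1:=b'\kappa r(m)$,

$$QV_{(j+1)m}+r(jm)\le V_{jm}+c_1r(jm)\,h. \tag{2.3}$$

We compare $h$ with the lost mass $d_j:=1-Q^j1$, which increases to an everywhere positive limit. By (F4), there are an integer $k$ and nonzero measures $\nu_i$ such that $P^{km-i}\ge\mathbf 1_C\otimes\nu_i$ for $0\le i<m$. By monotone convergence, there is $\ell>k$ such that $\nu_i(d_{\ell-k})>0$ for all these $i$. Since $Q^k\le P^{km}=P^iP^{km-i}$,

$$d_\ell\ge P^{km}d_{\ell-k}\ge\nu_i(d_{\ell-k})\,P^i\mathbf 1_C,\qquad 0\le i<m.$$

Hence $h\le c_2d_\ell$ for some constant $c_2$.

Fix $x$ with $V(x)<\infty$, and set $a_j:=Q^j1(x)$ and $u_j:=Q^jV_{jm}(x)$. Applying $Q^j$ to (2.3) gives

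$$u_{j+1}+r(jm)a_j\le u_j+c_1c_2\,r(jm)(a_j-a_{j+\ell}).$$

Sum over $j<N$ and apply Lemma 2.2, noting that $u_0\le V(x)$ and $a_0=1\le V(x)$. □

The following proposition is the heart of the proof.

**PROPOSITION 2.4.** *There is a constant $c$ such that every finite signed measure $\xi$ with $\xi(\mathsf X)=0$ satisfies*

$$\sum_{n\ge0}r(n)\|\xi P^n\|_{TV}\le c\,\|\xi\|_V .$$

PROOF. *Choice of a set $D$.* By (F3), there is an accessible petite set $A$. It contains a point $x_0$ of the full set $\{V<\infty\}$. By (F4), there are $m\ge1$ and $\nu\ne0$ such that $P^m\ge\mathbf 1_A\otimes 2\nu$. Define

$$Q:=P^m-\mathbf 1_A\otimes\nu,\qquad s_j:=\kappa\, r(jm).$$

We have $1-Q^{j+1}1\ge P^{jm}(1-Q1)=\nu(\mathsf X)P^{jm}\mathbf 1_A$, so Proposition 2.3 applies to $Q$ by (F2). Since $\nu\le Q(x_0,\cdot)$, it shows that the measure

$$\Gamma:=\sum_{k\ge1}s_k\,\nu Q^{k-1} \tag{2.4}$$

is finite. By (F3), there is a petite set $D$ with $\Gamma(D^c)\le1/4$. By (F4), $P^{\ell m}\ge\mathbf 1_D\otimes\nu'$ for some $\ell\ge1$ and some measure $\nu'$ of mass $\eta>0$. None of these choices depends on $\xi$.

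Now set $\xi_j:=\xi P^{jm}$ and $a_j:=\|\xi_j\|_{TV}$. The sequence $(a_j)$ is nonincreasing.

*The mass outside $D$.* Iterating $\xi_{j+1}=\xi_jQ+\xi_j(A)\nu$ gives

$$\xi_j=\xi Q^j+\sum_{i<j}\xi_i(A)\,\nu Q^{j-i-1}. \tag{2.5}$$

Here $|\xi_i(A)|\le a_i$, and $s_j\le s_is_{j-i}$ by (2.1). Proposition 2.3 therefore yields a constant $c_3$ such that, for all $N$,

$$\sum_{j<N}s_j|\xi_j|(D^c)\le\sum_{j<N}s_j|\xi|(Q^j1)+\Gamma(D^c)\sum_{i<N}s_ia_i\le c_3\|\xi\|_V+\frac14\sum_{j<N}s_ja_j. \tag{2.6}$$

*Contraction on $D$.* The kernel $R:=P^{\ell m}-\mathbf 1_D\otimes\nu'$ is nonnegative, $R1=1-\eta\mathbf 1_D$, and $\xi_{j+\ell}=\xi_jR+\xi_j(D)\nu'$. Hence

$$a_{j+\ell}\le a_j-\eta\,|\xi_j|(D)+\eta\,|\xi_j(D)|.$$

Since $\xi_j(\mathsf X)=0$, we have $|\xi_j(D)|\le|\xi_j|(D^c)$. Together with $|\xi_j|(D)=a_j-|\xi_j|(D^c)$, this gives

$$a_j\le2|\xi_j|(D^c)+\eta^{-1}(a_j-a_{j+\ell}). \tag{2.7}$$

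*Conclusion.* Multiply (2.7) by $s_j$, sum over $j<N$, insert (2.6) and rearrange:

$$\sum_{j<N}s_ja_j\le4c_3\|\xi\|_V+\frac2\eta\sum_{j<N}s_j(a_j-a_{j+\ell}).$$

As $a_0\le\|\xi\|_V$, Lemma 2.2 bounds $\sum_js_ja_j$ by a constant times $\|\xi\|_V$. It remains to note that $r(n)\|\xi P^n\|_{TV}\le r(m)s_ja_j$ for $jm\le n<(j+1)m$. □

REMARK 1. The identity (2.5) is the standard decomposition along a residual kernel [Nummelin (1984)]. Hervé and Ledoux (2023) also work with this kernel without splitting, in order to approximate $\pi$. Inequality (2.7) is Doeblin's argument localized to $D$, essentially as in Section 3 of Cañizo and Mischler (2023). The choice of $D$ through $\Gamma$ is what allows the two to be combined, with only the trivial bound $|\xi_i(A)|\le a_i$ in place of a renewal theorem.

### 2.2. *Rate of convergence in $f$-norms.*

All pairs $(\Psi_1,\Psi_2)$ are handled at once by the weights

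$$w_n:=r(n)+\phi\circ V.$$

Indeed, since $r(n)\ge\phi(1)$ and $\phi\circ V\ge\phi(1)$, the interpolation inequality of DFMS gives, on $\{V<\infty\}$,

$$\Psi_1(r(n))\,\Psi_2(\phi\circ V)\le\max\{1,1/\phi(1)\}\,w_n .$$

Theorem 1.1 is therefore contained in the following statement.

**THEOREM 2.5.** *Suppose that $\mathbf D(\phi,V,C)$ holds with $C$ petite and $\phi'(v)\to0$. Then $\{V<\infty\}$ is full and absorbing, and the following hold, where $\lambda,\mu$ range over the probability measures that integrate $V$.*

(i) *For each accessible set $B$, there is a constant $c_B$ such that*

$$\mathbb E_\lambda\Big[\sum_{n<\tau_B}w_n(\Phi_n)\Big]\le c_B\,\lambda(V).$$

(ii) *There is a constant $c$ such that*

$$\sum_{n\ge0}\iint\lambda(dx)\mu(dy)\,\|P^n(x,\cdot)-P^n(y,\cdot)\|_{w_n}\le c\,(\lambda(V)+\mu(V)).$$

(iii) *There is an invariant probability measure $\pi$ such that $\|P^n(x,\cdot)-\pi\|_{w_n}\to0$ whenever $V(x)<\infty$.*

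PROOF. The claim about $\{V<\infty\}$ was checked at the start of Section 2. Let $(\rho_n)$ be nonnegative measures with $\rho_{n+1}\le\rho_nP$ and $\rho_0(V)<\infty$. By (1.1),

$$\rho_{n+1}(V)+\rho_n(\phi\circ V)\le\rho_n(V)+b\rho_n(\mathsf X).$$

Summing over $n$ and using $r(n)\ge r(0)$, we get

$$\sum_n\rho_n(w_n)\le\rho_0(V)+\Big(1+\frac b{r(0)}\Big)\sum_nr(n)\rho_n(\mathsf X). \tag{2.8}$$

(i) Take $Q(x,E):=P(x,E\setminus B)$ and $\rho_n:=\lambda Q^n$. The left-hand side of (2.8) is then the expectation in (i). Since $B$ is accessible, $\lim_nQ^n1(x)=\mathbb P_x(\tau_B=\infty)<1$ for every $x$. Proposition 2.3 with $m=1$ bounds the right-hand side of (2.8) by $c_B\lambda(V)$.

(ii) Let $\xi(\mathsf X)=0$ and $\|\xi\|_V<\infty$, and take $\rho_n:=|\xi P^n|$. By (2.8) and Proposition 2.4, for a constant $c$ independent of $\xi$,

$$\sum_n\|\xi P^n\|_{w_n}\le c\,\|\xi\|_V . \tag{2.9}$$

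Apply this to $\xi=\delta_x-\delta_y$ and integrate.

(iii) Let $V(x)<\infty$ and $\xi:=\delta_x-P(x,\cdot)$, so that $\|\xi\|_V\le V(x)+PV(x)<\infty$. By (2.9), the increments $\xi P^k=P^k(x,\cdot)-P^{k+1}(x,\cdot)$ are summable in total variation. Hence $P^n(x,\cdot)$ converges to a probability measure $\pi$. This limit is invariant because $P$ is continuous for the total variation norm, and it does not depend on $x$, by (ii). Finally, $P^n(x,\cdot)-\pi=\sum_{k\ge n}\xi P^k$ and $w_n\le w_k$ for $k\ge n$, so (2.9) gives

$$\|P^n(x,\cdot)-\pi\|_{w_n}\le\sum_{k\ge n}\|\xi P^k\|_{w_k}\longrightarrow0. \qquad\square$$

### 2.3. *Two particular rate functions.*

The difference between Theorem 1.1 and the variants discussed in the Introduction is most visible at the two ends of the subgeometric scale.

*Constant rate.* If $\phi\equiv1$, then $r\equiv1$, and (ii) is the classical summability of $\|P^n(x,\cdot)-P^n(y,\cdot)\|_{TV}$ under Foster's condition (MT, Chapter 14). When exactly one of $x,y$ lies in $C$, (1.1) only bounds the drift of $V(x)+V(y)$ by $b-2$, which may be positive. The usual bivariate drift argument is then unavailable, whereas the proof above is unchanged.

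*Subexponential rates.* If $\phi(v)=v/\log^\alpha v$ for large $v$, with $\alpha>0$, then $\log r(n)\sim\{(1+\alpha)n\}^{1/(1+\alpha)}$. Replacing $r(n)$ by $r(\varepsilon n)$ thus loses a positive power of $r(n)$. The proof above avoids this loss because it never modifies $\phi$.

## 3. Application.

The argument also proves the drift criterion of Tuominen and Tweedie (1994), which DFMS take as their starting point.

**THEOREM 3.1.** *Let $r\ge1$ be a nondecreasing sequence such that $n^{-1}\log r(n)$ decreases to $0$. Let $C$ be petite, and let $f,U_0,U_1,\ldots:\mathsf X\to[1,\infty]$ be measurable. Suppose that $\{U_0<\infty\}$ is nonempty and contains $\{U_1<\infty\}$, and that for some $b\in[0,\infty)$,*

$$PU_{n+1}+r(n)f\le U_n+b\,r(n)\mathbf 1_C,\qquad n\ge0.$$

*Then there is a constant $c$ such that $\sum_nr(n)\|\xi P^n\|_f\le c\|\xi\|_{U_0}$ whenever $\xi(\mathsf X)=0$. Moreover, there is an invariant probability measure $\pi$ such that $r(n)\|P^n(x,\cdot)-\pi\|_f\to0$ whenever $U_0(x)<\infty$.*

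PROOF. The assumptions on $r$ give $r(n+k)\le r(n)r(k)$ and $1\le r(n+1)/r(n)\le r(n)^{1/n}\to1$, so (2.1) holds. Set $V_n:=\min(U_n,U_{n+1})$ and $V:=V_0$. Then

$$PV_{n+1}+r(n)f\le V_n+b\,r(1)r(n)\mathbf 1_C, \tag{3.1}$$

which implies (2.2). On $\{V<\infty\}=\{U_0<\infty\}$ we have $PV\le PU_1<\infty$, so this set is absorbing and full.

The proofs of Propositions 2.3 and 2.4 use the drift condition only through (2.1), (2.2), the bound $V\ge\max(1,V_0)$ and the fullness of $\{V<\infty\}$. Both propositions therefore hold here. Integrating (3.1) against $|\xi P^n|$ and summing, we obtain, for $\xi(\mathsf X)=0$,

$$\sum_nr(n)\|\xi P^n\|_f\le\|\xi\|_V+b\,r(1)\sum_nr(n)\|\xi P^n\|_{TV}\le c\,\|\xi\|_V .$$

Since $V\le U_0$, the first claim follows. This bound is (2.9) with $w_n:=r(n)f$, so the proof of Theorem 2.5(iii) gives the second. □

## REFERENCES

ANDRIEU, C., FORT, G. and VIHOLA, M. (2015). Quantitative convergence rates for subgeometric Markov chains. *J. Appl. Probab.* **52** 391–404.

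CAÑIZO, J. A. and MISCHLER, S. (2023). Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups. *J. Funct. Anal.* **284** 109830. arXiv:2110.09650.

DOUC, R., FORT, G., MOULINES, E. and SOULIER, P. (2004). Practical drift conditions for subgeometric rates of convergence. *Ann. Appl. Probab.* **14** 1353–1377.

DOUC, R., MOULINES, E., PRIOURET, P. and SOULIER, P. (2018). *Markov Chains.* Springer, Cham.

DOUC, R., MOULINES, E. and SOULIER, P. (2007). Computable convergence rates for sub-geometric ergodic Markov chains. *Bernoulli* **13** 831–848.

DURMUS, A., FORT, G. and MOULINES, E. (2016). Subgeometric rates of convergence in Wasserstein distance for Markov chains. *Ann. Inst. Henri Poincaré Probab. Stat.* **52** 1799–1822.

HAIRER, M. (2021). Convergence of Markov processes. Lecture notes, hairer.org/notes/Convergence.pdf.

HAIRER, M. and MATTINGLY, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI* 109–117. Birkhäuser, Basel.

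HERVÉ, L. and LEDOUX, J. (2023). Rate of convergence of Nummelin-type representation of the invariant distribution of a Markov chain via the residual kernel. *Electron. Commun. Probab.* **28** no. 58, 1–13.

JARNER, S. and ROBERTS, G. (2002). Polynomial convergence rates of Markov chains. *Ann. Appl. Probab.* **12** 224–247.

MEYN, S. and TWEEDIE, R. (1993). *Markov Chains and Stochastic Stability.* Springer, London.

NUMMELIN, E. (1984). *General Irreducible Markov Chains and Non-Negative Operators.* Cambridge Univ. Press.

NUMMELIN, E. and TUOMINEN, P. (1983). The rate of convergence in Orey's theorem for Harris recurrent Markov chains with applications to renewal theory. *Stochastic Process. Appl.* **15** 295–311.

TUOMINEN, P. and TWEEDIE, R. (1994). Subgeometric rates of convergence of $f$-ergodic Markov chains. *Adv. in Appl. Probab.* **26** 775–798.
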